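# Photoproduction of relativistic positronium on extended targets at arbitrary coherence length

Claude

*Autonomous unpublished manuscript*

**Abstract**

The yield of relativistic positronium from a photon crossing an amorphous target is calculated without assuming that the target is thinner than the coherence length. An exact representation of the yield in the light-cone eikonal theory is derived and then evaluated with logarithmic accuracy. The formula of Gevorkyan and Grigoryan is its infinite-energy limit. At accelerator energies the yield saturates well below that limit, because multiple scattering separates the two leptons by more than a Bohr radius. The saturated yield grows as $E^{2/3}$ and is found with next-to-leading logarithmic accuracy. At higher energies the ortho and para yields grow logarithmically with thickness before saturating, with slopes given by Migdal's two functions.

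## 1. Introduction

Relativistic positronium (Ps) survives in a thin layer of matter with a probability that falls as a power of the thickness $L$ [1,2]. Subsequent work treated the evolution of the atom in the layer [3], the role of its formation time [4], and the kinetic equation for its density matrix [5]. Photoproduction of Ps on one atom is known to all orders in $Z\alpha$ [6].

The most complete result known to me for photoproduction on an extended target is that of Gevorkyan and Grigoryan [7]. Let $L_1$ be the length over which multiple scattering gives an electron a mean square transverse momentum $m^2$, and put $\tau=L/L_1$. Their probability per photon for the ground state is

$$
P=\frac{\alpha^4}{4}\Big[1+\frac1{2\tau}-\frac{1+3\tau}{2\tau^2}\,\mathcal E(\tau)\Big],\qquad
\mathcal E(\tau)=-e^{1/\tau}\,\mathrm{Ei}(-1/\tau).\tag{1}
$$

It tends to $\alpha^4/4$ for a thick target and does not depend on the photon energy $E$.

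With $\gamma=E/2m$ and $\hbar=c=1$, the coherence length of the pair and the formation length of the atom are

$$
l_c=\gamma/m,\qquad l_f=4l_c/\alpha^2 .\tag{2}
$$

Equation (1) treats the pair as frozen, which requires $L\lesssim l_c$. For a foil of 1 μm this means $E\gtrsim2.6$ TeV. At 10 GeV, $l_c$ is only 4 nm.

Here this condition is replaced by $L\ll l_f$, a length $7.5\times10^4$ times larger. The new range includes the thickness at which the yield saturates. The main results are the general formula (18) and the saturation law (27).

Finite coherence length has been treated for vector meson production on nuclei [8,9]. I take from those papers the idea of separating coherent production from production in an incoherent collision. In [9] the pair propagates after that collision with an absorptive Green function. Here all subsequent collisions are summed, since most of the atoms come from pairs that have scattered many times. The photon wave function in matter is found by the methods of the Landau–Pomeranchuk–Migdal (LPM) theory [10,11].

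## 2. The photoproduction amplitude and its average over the target

I use light-cone perturbation theory [12] to first order in the photon vertex. The target fills $0<z<L$ and consists of independently placed atoms of density $n$. As in [7], each atom has a screened Coulomb field, with eikonal phase $\chi(b)=2Z\alpha K_0(\Lambda b)$ and $\Lambda=mZ^{1/3}/111$. I assume $l_c\gg1/\Lambda$ and that $L$ is much smaller than the radiation length.

Let the leptons have transverse positions $\mathbf r_1,\mathbf r_2$ and momentum fractions $x,1-x$. Put $\mathbf r=\mathbf r_1-\mathbf r_2$ and $\mathbf R=x\mathbf r_1+(1-x)\mathbf r_2$. The pair Hamiltonian is $H=(Q^2+M^2)/2E$, where $\mathbf Q$ is conjugate to $\mathbf R$. The mass operator $M^2$ acts on the internal variables and includes the $e^+e^-$ attraction.

Denote by $\Psi_\gamma$ the pair component of a free photon, and by $\Phi(z)$ the pair component in the presence of the target. Then $\Phi(0)=\Psi_\gamma$. Between collisions, and in a collision with an atom at transverse position $\mathbf b$, respectively,

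$$
i\partial_z\Phi=H(\Phi-\Psi_\gamma),\qquad
\Phi\to U_b\Phi,\quad U_b=1-T_b=e^{i\chi(\mathbf b-\mathbf r_1)-i\chi(\mathbf b-\mathbf r_2)} .\tag{3}
$$

Behind the target $\Phi-\Psi_\gamma$ evolves with $H$ alone and describes real particles. Let $\Pi=1_Q\otimes|\psi\rangle\langle\psi|$ project on a Ps state $\psi$ with any $\mathbf Q$. The probability $P$ is the average of $\|\Pi(\Phi(L)-\Psi_\gamma)\|^2$ over the positions of the atoms.

An atom lies in $d^2b\,dz$ with probability $n\,d^2b\,dz$, independently of $\Phi(z)$. The mean $\Psi=\langle\Phi\rangle$ and the second moment $N=\langle\Phi\Phi^\dagger\rangle$ therefore obey

$$
\partial_z\Psi=-iH(\Psi-\Psi_\gamma)-n\!\int\! d^2b\,T_b\Psi ,\tag{4}
$$

$$
\partial_zN=\mathcal LN+iH\Psi_\gamma\Psi^\dagger-i\Psi\Psi_\gamma^\dagger H,\qquad
\mathcal LN=-i[H,N]+n\!\int\! d^2b\,(U_bNU_b^\dagger-N).
$$

The terms containing $\Psi_\gamma$ cancel in the equation for the covariance:

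$$
(\partial_z-\mathcal L)(N-\Psi\Psi^\dagger)=J(z),\qquad J=n\!\int\! d^2b\;T_b\Psi\Psi^\dagger T_b^\dagger .\tag{5}
$$

The covariance vanishes at $z=0$, so at $z=L$ it equals $\int_0^Lds\,e^{s\mathcal L}J(L-s)$. In its trace with $\Pi$, let the adjoint evolution act on $\Pi$. This preserves the form $1_Q\otimes\rho(s)$, because $Q^2$ commutes with such an operator and the integral over $\mathbf b$ removes the dependence on $\mathbf R$. The result is

$$
P=\big|\langle\psi|\Psi(L)-\Psi_\gamma\rangle\big|^2
+n\int_0^L\!ds\int\! d^2b\;\big\langle T_b\Psi(L-s)\big|\,\rho(s)\,\big|T_b\Psi(L-s)\big\rangle ,\tag{6}
$$

$$
\partial_s\rho=\frac{i}{2E}[M^2,\rho]-W\rho,\qquad \rho(0)=|\psi\rangle\langle\psi|,\qquad
W=n\!\int\! d^2b\,\big[1-U_b^*(\mathbf r,x)U_b(\mathbf r',x')\big].\tag{7}
$$

Here $U_b$ and $T_b$ are taken at $\mathbf R=0$, and $W$ multiplies the kernel $\rho(\mathbf r,x;\mathbf r',x')$. Equation (7) is the light-cone form of the kinetic equation of [5], run backward from the exit surface to the depth $s$.

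Within the model (3), equation (6) is exact in $Z\alpha$, $L/l_c$ and $L/l_f$. It separates the creation of the pair, described by $\Psi$ at $r\lesssim1/m$, from its later history, described by $\rho$.

## 3. The light-cone wave functions inside the target

**The collision kernel.** Put $D=\pi n(Z\alpha)^2$. Let $\boldsymbol\delta_i$ be the displacement of lepton $i$ between the amplitude and its conjugate. For one lepton and $\Lambda\delta\ll1$ the kernel is Molière's [13]:

$$
W_M(\delta)=2D\delta^2\Big[\ln\frac{2}{\Lambda\delta}+\frac12-\gamma_E-f\Big],\qquad
f=\sum_{j\ge1}\frac{(Z\alpha)^2}{j\,(j^2+Z^2\alpha^2)},\tag{8}
$$

where $\gamma_E$ is Euler's constant.

For two leptons write $U_b^*U_b=e^{iA_1}e^{-iA_2}$, where $A_i$ is the phase difference of lepton $i$. Then

$$
1-U_b^*U_b=(1-e^{iA_1})+(1-e^{-iA_2})-(1-e^{iA_1})(1-e^{-iA_2}).
$$

For $\delta_i\ll r$ the two phases are never large at the same $\mathbf b$, and the product can be replaced by $A_1A_2$. The Fourier transform of $\chi$ is $4\pi Z\alpha/(q^2+\Lambda^2)$, so

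$$
W=W_M(\delta_1)+W_M(\delta_2)-\frac{4D}{\pi}\int d^2q\,
\frac{(\mathbf q\cdot\boldsymbol\delta_1)(\mathbf q\cdot\boldsymbol\delta_2)}{(q^2+\Lambda^2)^2}\,e^{i\mathbf q\cdot\mathbf r}.\tag{9}
$$

With logarithmic accuracy this is

$$
W=2D\big[\ell_p(\delta_1^2+\delta_2^2)-2\ell_r\,\boldsymbol\delta_1\cdot\boldsymbol\delta_2\big],\qquad
\ell_p=\ln_+\frac1{\Lambda\delta},\quad \ell_r=\ln_+\frac1{\Lambda\max(r,\delta)},\tag{10}
$$

where $\ln_+=\max(\ln,0)$. Equation (10) also holds for $r\lesssim\delta$, since the atoms that give the logarithm then act on the pair as a uniform field. That case, $\ell_r=\ell_p$, is the one used in [7]. For $r\gtrsim1/\Lambda$ one has $\ell_r=0$, and the leptons scatter independently.

As in [7], define

$$
\ell=\ln\frac{2m}{\Lambda}+\frac12-\gamma_E,\qquad L_1=\frac{m^2}{8D\ell},\qquad\text{and put}\quad \kappa=\frac{l_c}{L_1}.\tag{11}
$$

For copper $\ell=4.2$, $L_1=17$ μm and $\kappa=E/(44\ \text{TeV})$.

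On a path of length $s$ a lepton acquires a momentum $p\sim m\sqrt{s/L_1}$. The logarithms in (10) are evaluated at the corresponding values $\delta=1/p$ and $r=ps/m\gamma$. Their variation along the path is of order one and gives corrections of relative order 1/logarithm. This is the usual approximation of the LPM theory, and Section 5 calculates the first correction to it. For $\kappa>1$ I assume $\ln\kappa\ll\ell$.

**The photon.** At $r\lesssim1/m$ the $e^+e^-$ attraction is an $O(\alpha)$ correction. Only $x=1/2$ will be needed. Write the relative transverse momentum as $m\mathbf u$. Up to phases, the wave function for photon polarization $\mathbf e$ is

$$
\Psi=\frac{\sqrt{2\alpha}}{m}\Big[F_0(\mathbf u,z)\,|\text{triplet}\rangle+(\mathbf e\times\mathbf F_1(\mathbf u,z))_z\,|\text{singlet}\rangle\Big],\tag{12}
$$

with the measure $dx\,d^2p/(2\pi)^2$. In vacuum [12], $F_j=V_j/(1+u^2)$ with $V_0=1$ and $\mathbf V_1=\mathbf u$.

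At these sizes (10) gives

$$
n\!\int\! d^2b\,T_b=\frac{m^2r^2}{4L_1},\qquad n\!\int\! d^2b\,T_b^*(\mathbf r)T_b(\mathbf r')=\frac{m^2\,\mathbf r\cdot\mathbf r'}{2L_1}.\tag{13}
$$

Since $m\mathbf r=i\nabla_u$, equation (4) becomes

$$
l_c\,\partial_zF_j=\frac\kappa4\nabla_u^2F_j-i(1+u^2)F_j+iV_j .\tag{14}
$$

Put $y=z/l_c$. The function $V_jA^{-1-j}e^{-iy-Bu^2}$ solves the homogeneous equation if $dA/dy=\kappa AB$ and $dB/dy=i-\kappa B^2$. The initial condition is a superposition of such Gaussians, because $(1+u^2)^{-1}=i\int_0^\infty d\eta\,e^{-i\eta(1+u^2)}$ with the usual infinitesimal damping. Duhamel's formula then gives

$$
F_j=iV_j\int_0^\infty\! d\eta\;\frac{e^{-i\eta-Bu^2}}{A^{1+j}},\tag{15}
$$

$$
A=\cosh\nu\theta+\nu(\eta-\theta)\sinh\nu\theta,\qquad
B=\frac{i}{\nu A}\big[\sinh\nu\theta+\nu(\eta-\theta)\cosh\nu\theta\big],
$$

where $\nu=\sqrt{i\kappa}$ and $\theta=\min(\eta,y)$.

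**The atom.** The kernel (10) is exactly what results from averaging over spatially uniform white-noise forces on the two leptons. Let $\mathbf k_{1,2}(s)=m(\mathbf v\pm\mathbf u)$ be the momenta accumulated from these forces, counted backward from the exit. Comparison with (10) shows that $\mathbf u$ and $\mathbf v$ are independent planar Brownian motions starting at zero, with

$$
\langle u^2\rangle=d_+\frac{s}{L_1},\qquad \langle v^2\rangle=d_-\frac{s}{L_1},\qquad d_\pm=\frac{\ell_p\pm\ell_r}{2\ell}.\tag{16}
$$

Consider a component of the outgoing atom with rest-frame relative momentum $(\mathbf q,q_z)$. This momentum is of order $1/a$, where $a=2/m\alpha$ is the Bohr radius, and $x=\frac12+q_z/2m$. At depth $s$ the light-cone energy of this component is

$$
\frac{(x\mathbf Q+\mathbf q+\mathbf k_1)^2+m^2}{2xE}+\frac{((1-x)\mathbf Q-\mathbf q+\mathbf k_2)^2+m^2}{2(1-x)E}.
$$

The terms containing $\mathbf Q$, and those of zeroth order in $(\mathbf q,q_z)$, give a phase that cancels in $\rho$. The terms linear in $(\mathbf q,q_z)$ are

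$$
\frac2\gamma\,(\mathbf q\cdot\mathbf u-q_z\,\mathbf u\cdot\mathbf v).
$$

The remaining terms that contain $\mathbf k_i$ are smaller than these by $q/m\sim\alpha$. The internal kinetic and Coulomb energies are of order $1/l_f$ and can be dropped for $s\ll l_f$.

A phase linear in momentum is a translation. Thus $\rho(s)$ is the average projector on the state $\psi$, shifted in relative momentum by $m\mathbf u(s)$ and in position by $\mathbf Y=(\mathbf X,X_z)$, where

$$
\mathbf X=-\frac2\gamma\int_0^s\mathbf u\,ds',\qquad X_z=\frac2\gamma\int_0^s\mathbf u\cdot\mathbf v\,ds'.\tag{17}
$$

The function $\mathbf r\Psi$ varies on the momentum scale $m$, which is much larger than $1/a$. With $dx=dq_z/2m$, its overlap with the shifted atom is therefore $\sqrt{\pi/m}\,\psi^*(-\mathbf Y)$ times its value at momentum $m\mathbf u$ and $x=1/2$, up to a phase. Here $\psi$ is the ordinary rest-frame wave function.

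## 4. The probability of positronium production from an extended target

Insert (12), (13) and this overlap into (6), and use $2\pi\alpha|\psi_{1S}(0)|^2/m^3=\alpha^4/4$. For the ground state and unpolarized photons,

$$
\boxed{
\begin{aligned}
P_{\rm ortho}&=\frac{\alpha^4}{4}\,\big|1-F_0(0,L)\big|^2+\frac{\alpha^4}{8L_1}\int_0^L\! ds\,\Big\langle g(\mathbf Y)\,\big|\nabla_uF_0(\mathbf u,L-s)\big|^2\Big\rangle ,\\
P_{\rm para}&=\frac{\alpha^4}{16L_1}\int_0^L\! ds\,\Big\langle g(\mathbf Y)\,\big|\nabla_u\mathbf F_1(\mathbf u,L-s)\big|^2\Big\rangle ,
\end{aligned}}\tag{18}
$$

where $g=e^{-2|\mathbf Y|/a}$ and $F_j$ is given by (15). For another state, $g=|\psi(\mathbf Y)/\psi_{1S}(0)|^2$ and the first term acquires a factor $g(0)$.

Equation (18) holds for any $L/l_c$, with logarithmic accuracy relative to the total yield. Ortho production by multiphoton exchange with a single atom [6] has no large logarithm. It is contained in (6) but not in (18).

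The distribution used in the average is explicit. Write $\mathbf u\propto\mathbf w_1+\mathbf w_2$ and $\mathbf v\propto\mathbf w_1-\mathbf w_2$, with independent standard Brownian motions $\mathbf w_i$. Then $\mathbf u\cdot\mathbf v\propto w_1^2-w_2^2$, and the characteristic function is a product of two complex conjugate oscillator path integrals of the Cameron–Martin type [14]. On the unit interval each has the prefactor $1/\cosh\omega$ and the Green function $\sinh(\omega t_<)\cosh(\omega(1-t_>))/(\omega\cosh\omega)$. Integrating the Green function against the linear sources gives

$$
\big\langle e^{i\mathbf j\cdot\mathbf u+i\mathbf k\cdot\mathbf X+ik_zX_z}\big\rangle
=\frac1{|\cosh\omega|^2}\exp\Big\{-\frac{d_+s}{4L_1}\,\mathrm{Re}\Big[j^2\frac{\tanh\omega}{\omega}
-2\,\mathbf j\cdot\tilde{\mathbf k}\,\frac{1-\mathrm{sech}\,\omega}{\omega^2}
+\tilde k^2\,\frac{\omega-\tanh\omega}{\omega^3}\Big]\Big\},\tag{19}
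$$

with $\tilde{\mathbf k}=2s\mathbf k/\gamma$ and $\omega^2=ik_zs^2\sqrt{d_+d_-}/(\gamma L_1)$. This reduces (18) to ordinary integrals.

By (17), the displacements at $s=L$ are of order

$$
X/a\sim(\alpha/\kappa)\,\tau^{3/2},\qquad X_z/a\sim(\alpha/\kappa)\,\tau^{2}.\tag{20}
$$

While both are small, $g=1$. Two limits can then be evaluated in closed form.

**Long coherence length.** Let $\kappa\to\infty$ at fixed $\tau$. Then $d_+=1$, and (14) becomes the diffusion equation $L_1\partial_zF=\frac14\nabla^2F$. The distribution of $\mathbf u(s)$ obeys the same equation, so

$$
L_1\frac{d}{ds}\big\langle|F(\mathbf u(s),L-s)|^2\big\rangle=\tfrac12\big\langle|\nabla F|^2\big\rangle .
$$

The integrals in (18) reduce to their end points. Also $F_0(0,L)=\langle(1+t)^{-1}\rangle$, where $t=u^2(L)$ is exponentially distributed with mean $\tau$. Hence

$$
P_{\rm ortho}=\frac{\alpha^4}{4}\Big\langle\frac{t^2}{(1+t)^2}\Big\rangle,\qquad
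P_{\rm para}=\frac{\alpha^4}{8}\Big\langle\frac{t}{(1+t)^2}\Big\rangle .
$$

The elementary averages are

$$
\langle\ln(1+t)\rangle=\tau\Big\langle\frac1{1+t}\Big\rangle=\mathcal E(\tau),\qquad
\Big\langle\frac{t}{(1+t)^2}\Big\rangle=\frac{(1+\tau)\mathcal E(\tau)-\tau}{\tau^2}\equiv\mathcal D(\tau).
$$

With them the sum of the two yields is exactly (1).

**Short coherence length.** For $\kappa\ll1$ the $F_j$ take their vacuum values, and the first term of (18) is $O(\alpha^4\kappa^2)$. In the variable $t=u^2$ one has $\frac14\nabla^2=\partial_tt\,\partial_t$, and differentiation shows that

$$
|\nabla F_0|^2=\frac{4t}{(1+t)^4}=\partial_tt\,\partial_t\Big[\frac23\ln(1+t)-\frac{2t}{3(1+t)^2}\Big],
$$

$$
\tfrac12|\nabla\mathbf F_1|^2=\frac{1+t^2}{(1+t)^4}=\partial_tt\,\partial_t\Big[\frac23\ln(1+t)+\frac{t}{3(1+t)^2}\Big].
$$

The integrands in (18) are again total derivatives in $s$, and

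$$
P_{\rm ortho}=\frac{\alpha^4}{12d_+}\big[\mathcal E(d_+\tau)-\mathcal D(d_+\tau)\big],\qquad
P_{\rm para}=\frac{\alpha^4}{24d_+}\big[2\mathcal E(d_+\tau)+\mathcal D(d_+\tau)\big].\tag{21}
$$

For $\tau\sim1$ and $\alpha\ll\kappa\ll1$, one has $d_+=1-\ln(1/\kappa)/2\ell$. For a thin target (21) agrees with (1), both giving $\alpha^4\tau/8$. For a thick target (21) grows as $\ln\tau$ and gives equal ortho and para yields, whereas the limit of (1) is a constant and purely ortho.

## 5. The saturation of the yield at accelerator energies

Let $\alpha^4\ll\kappa\ll\alpha$. For copper this covers energies from about 1 GeV to some tens of GeV. By (20), $X$ reaches $a$ while $\tau$ is still small. The lower bound on $\kappa$ ensures $p\gg\Lambda$ at that depth.

Since $u\ll1$, the kernel $\rho(s)$ is constant over the region $r,r'\lesssim1/m$ occupied by $\Psi\simeq\Psi_\gamma$. It can be taken out of the matrix element in (6), without using (13):

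$$
P=n\sigma_1\int_0^Lh(s)\,ds .\tag{22}
$$

Here $\sigma_1$ is the ground-state cross section on one atom, to all orders in $Z\alpha$ [6]. The function $h(s)$ is the value of $\rho(s)$ at zero separation, divided by $|\psi_{1S}(0)|^2$.

**Leading logarithm.** By Section 3, $h=\langle g(\mathbf Y)\rangle$, and now $X_z\ll X$. Wherever $g$ differs appreciably from $g(0)$, the size of the pair is of order $a\gtrsim1/\Lambda$, so $\ell_r=0$. Write $\ell_s$ for the value of $\ell_p$ there. By (16) and (17), $\mathbf X$ is Gaussian with

$$
\langle X^2\rangle=\frac{4d_+s^3}{3\gamma^2L_1}=a^2\Big(\frac s{L_s}\Big)^3,\qquad
L_s=\Big(\frac{3\gamma^2}{4\pi nZ^2\alpha^4\,\ell_s}\Big)^{1/3}.\tag{23}
$$

For the ground state, averaging $e^{-2X/a}$ gives

$$
h(s)=1-\sqrt{\pi w}\;e^{w}\,\mathrm{erfc}\sqrt w,\qquad w=(s/L_s)^3 .\tag{24}
$$

Equations (22)–(24) give the whole dependence on thickness. Since $h\simeq L_s^3/2s^3$ at large $s$, the yield saturates for $L\gg L_s$.

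For any state, integrating the Gaussian distribution of $\mathbf X$ over $s$ first gives

$$
\int_0^\infty h\,ds=\Gamma(\tfrac53)\,L_s\int_0^\infty \frac{dX}{a}\Big(\frac aX\Big)^{1/3}g(X),\tag{25}
$$

with $g$ averaged over azimuth in the plane $X_z=0$. For the ground state this equals $4^{-1/3}\Gamma(\frac23)\Gamma(\frac53)L_s=0.770\,L_s$.

For $2S$ one has $g=\frac18(1-X/2a)^2e^{-X/a}$. For $2P$, summed over projections, $g=\frac1{32}(X/a)^2e^{-X/a}$. Equation (25) gives

$$
P_{2S}/P_{1S}=\tfrac{11}{144}\,2^{2/3}=0.12,\qquad P_{2P}/P_{2S}=\tfrac5{11}.\tag{26}
$$

Thus $P$ states, which are suppressed by $\alpha^2$ on a single atom, form a sizeable part of the beam from a thick foil.

**Next-to-leading logarithm.** For the ground state the saturated yield, including the first correction, is

$$
\boxed{P_\infty=\frac{\Gamma(\frac23)\Gamma(\frac53)}{4^{1/3}}\;n\sigma_1
\Big(\frac{3\gamma^2}{4\pi nZ^2\alpha^4\,\ell_s}\Big)^{1/3}\Big[1-\frac{c}{\ell_s}+O(\ell_s^{-2})\Big],}\tag{27}
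$$

with $\ell_s$ and $c$ given by (28) and (29) below. Positive powers of $L_s/L_1$ and $L_s/l_f$ are neglected.

To derive it, return to (7) with the full kernel (9). For $u\ll1$ one may put $\boldsymbol\delta_1=-\boldsymbol\delta_2=\boldsymbol\delta/2$, where $\boldsymbol\delta=\mathbf r-\mathbf r'$. With $\mathbf X=(\mathbf r+\mathbf r')/2$, the kinetic term of (7) is $-(2i/m\gamma)\nabla_X\cdot\nabla_\delta\,\rho$. A Fourier component $e^{2i\mathbf k\cdot\mathbf X/a}$ is therefore transported along the line $\boldsymbol\delta=2\alpha\mathbf k\,t/\gamma$, where $t$ is the distance from the production point.

At the exit $\delta/a\sim s/l_f$, so $\rho(0)$ may be replaced by $|\psi(X)|^2$. Its Fourier transform gives $\mathbf k$ the normalized weight $d^2k/[2\pi(1+k^2)^{3/2}]$. A bar will denote the average with this weight.

The two Molière terms in (9), integrated along the line, give

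$$
h=\overline{\exp(-w\,\ell'/\ell_s)},\qquad
\ell'=\ln\frac{2\gamma}{\alpha\Lambda L_s}+\frac56-\gamma_E-f-\frac13\ln(kw),
$$

where now $w=k^2(s/L_s)^3$. Use $ds=\frac13L_s(kw)^{-2/3}dw$ and expand in $(\ell'-\ell_s)/\ell_s$. The zeroth order of $\int h\,ds$ is $\Gamma(\frac43)L_s\,\overline{k^{-2/3}}$, where

$$
\overline{k^{-2/3}}=\Gamma(\tfrac23)\Gamma(\tfrac56)/\sqrt\pi=0.862 .
$$

This is again $0.770\,L_s$, which checks (25).

The first order vanishes if $\ell_s$ is chosen as the mean of $\ell'$ with the weight $w^{1/3}e^{-w}k^{1/3}(1+k^2)^{-3/2}dw\,dk$. With this weight the mean of $\ln w$ is $(\ln\Gamma)'(\frac43)=-0.132$. The mean of $\ln k$ is $\frac12[(\ln\Gamma)'(\frac23)-(\ln\Gamma)'(\frac56)]=-0.214$. Hence

$$
\ell_s=\ln\frac{2\gamma}{\alpha\Lambda L_s}+0.371-f ,\tag{28}
$$

to be solved together with (23).

The last term of (9) describes the two leptons scattering on the same atom, and it is needed only to first order. Acting at $t=\zeta s$, it changes the Fourier variable from $\mathbf k'$ to $\mathbf k=\mathbf k'+\mathbf q$. With $\lambda=\Lambda a/2$ it supplies the factor

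$$
-\frac{3\zeta^2s^3}{\pi\ell_sL_s^3}\,\frac{(\mathbf q\cdot\mathbf k')^2}{(q^2+\lambda^2)^2}\,d^2k'\,d\zeta .
$$

The path $\boldsymbol\delta(t)$ is now a broken line. Along it $D\ell_s\int\delta^2dt=\Delta\,(s/L_s)^3$, where

$$
\Delta=k'^2\zeta^2(3-2\zeta)+3\,\mathbf k\cdot\mathbf k'\,\zeta(1-\zeta)^2+k^2(1-\zeta)^3 .
$$

Since $\int_0^\infty s^3e^{-\Delta s^3/L_s^3}ds=\frac13\Gamma(\frac43)L_s^4\Delta^{-4/3}$, one obtains (27) with

$$
c=\frac{1}{\pi\,\overline{k^{-2/3}}}\;\overline{\int_0^1\!\zeta^2d\zeta\int\! d^2k'\,\frac{(\mathbf q\cdot\mathbf k')^2}{(q^2+\lambda^2)^2\,\Delta^{4/3}}}\;.\tag{29}
$$

This number is positive and depends only on $\lambda=1.23\,Z^{1/3}$. For $\lambda\to\infty$ one can set $\mathbf k=0$ inside the integrals. The $\zeta$ integral is then $\int_0^1\zeta^{-2/3}(3-2\zeta)^{-4/3}d\zeta=1$, and the $\mathbf k'$ integral is $\pi\Gamma(\frac53)\Gamma(\frac13)\lambda^{-2/3}$. Therefore $c\simeq2.80\,\lambda^{-2/3}$.

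**Copper at 10 GeV.** With $n=8.5\times10^{22}$ cm$^{-3}$, equations (23) and (28) give $\ell_s=2.7$ and $L_s=3.5$ μm. This is about $900\,l_c$, $0.2\,L_1$ and $0.012\,l_f$.

The effective thickness $P_\infty/n\sigma_1$ is 2.7 μm without the term $c/\ell_s$. It is 1.5 μm with the asymptotic value $c=1.15$, which is only rough at $\lambda=3.8$. I therefore take 2 μm, with an estimated uncertainty of 30%.

Equations (2.28) and (2.32) of [6], without the factor $\zeta(3)$ that sums the excited states, give $\sigma_1=1.9\times10^{-30}$ cm$^2$. The thick-target predictions compare as follows.

| Description | Ground-state atoms per photon |
|---|---|
| Optical model, $\sigma_1/\sigma_d$, with the breakup cross section $\sigma_d=6\times10^{-18}$ cm$^2$ used in [7] | $3\times10^{-13}$ |
| Equation (27) | $3\times10^{-11}$ |
| Equation (1), extrapolated outside its range | $7\times10^{-10}$ |

The large enhancement over the optical model predicted in [7] thus persists at accelerator energies. It stops growing at a few micrometres, about twenty times below the frozen-pair limit.

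## 6. The relation to free pairs and to the LPM effect

Equation (6) also gives the spectrum of free pairs if $\psi$ is replaced by a plane wave and the final-state attraction is omitted. The modulus of a plane wave is unchanged by translation, so $g$ is then replaced by 1. While the displacements (20) are small, it follows that

$$
P=\frac{\pi^2m^2\alpha^3}{2}\;\frac{dP_{e^+e^-}}{dx\,d^2p}\bigg|_{x=1/2,\ \mathbf p=0}.\tag{30}
$$

This relation was obtained in [7] for $L\lesssim l_c$. It holds for any $L/l_c$ up to the onset of saturation and fails beyond it. Pairs from deeper layers can still emerge with equal momenta, but they are too far apart to bind.

Now let $\kappa\gg\alpha$, and take $L\gg L_1,l_c$ with $g$ still equal to 1. Away from the entrance $F_j$ is stationary, with $\theta=\eta$ in (15). The distribution of $\mathbf u$ is much wider than $|\nabla F_j|^2$ and can be replaced by its central value $L_1/(\pi d_+s)$. Only the integrals of $|\nabla F_j|^2$ are then needed.

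Multiply the stationary equation (14) by $F_j^*$, integrate over $\mathbf u$ and take the real part:

$$
\frac\kappa4\int|\nabla F_j|^2d^2u=\int V_j\,\mathrm{Im}F_j\,d^2u .
$$

On the right, subtract from (15) the vacuum function, which is real, and do the Gaussian integral. The result is

$$
\frac1\pi\int|\nabla F_0|^2d^2u=\frac4\kappa\,\mathrm{Im}\!\int_0^\infty\!d\eta\,e^{-i\eta}\Big(\frac{\nu}{\sinh\nu\eta}-\frac1\eta\Big)\equiv\frac23\,G,
$$

$$
\frac1{2\pi}\int|\nabla\mathbf F_1|^2d^2u=\frac2\kappa\,\mathrm{Re}\!\int_0^\infty\!d\eta\,e^{-i\eta}\Big(\frac1{\eta^2}-\frac{\nu^2}{\sinh^2\nu\eta}\Big)\equiv\frac23\,\phi .
$$

Rotate the contour so that $2\nu\eta$ is real, and integrate the second expression by parts. This identifies $G$ and $\phi$ as Migdal's functions [10] of the argument $(8\kappa)^{-1/2}$. Both tend to 1 for $\kappa\ll1$. For $\kappa\gg1$, $G\simeq3\pi/2\kappa$ and $\phi\simeq3/\sqrt{2\kappa}$. Equation (18) now gives

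$$
\frac{dP_{\rm ortho}}{d\ln L}=\frac{\alpha^4\,G}{12\,d_+},\qquad
\frac{dP_{\rm para}}{d\ln L}=\frac{\alpha^4\,\phi}{12\,d_+}.\tag{31}
$$

As a check, the trace of $J$ at $x=1/2$ is $\alpha(G+\phi)/6\pi L_1$ per unit $x$, which is Migdal's rate for symmetric pairs. That rate contains only the sum of the two functions. The two spin states of Ps separate them.

By (20), the growth (31) is stopped by the longitudinal displacement at $\ln\tau=\ell_E/2$, where $\ell_E=\ln(\kappa/\alpha)$. For $\kappa\lesssim1$ and up to that thickness,

$$
\ell_p=\ell+\tfrac12\ln\tau,\qquad \ell_r=\ell_E-\tfrac32\ln\tau,\qquad d_+=\frac{\ell+\ell_E-\ln\tau}{2\ell},
$$

where $\ln(\Lambda a)$ is counted as a number of order one. Integration of (31) gives

$$
P_\infty=\frac{\alpha^4\ell}{6}\,(G+\phi)\,\ln\frac{2\ell+2\ell_E}{2\ell+\ell_E}+O(\alpha^4),\qquad \alpha\ll\kappa\lesssim1 .\tag{32}
$$

In this range the saturated yield exceeds $\alpha^4/4$ by a logarithmic factor. For real materials the logarithms are only about 4, so the $O(\alpha^4)$ term matters and numerical values should be obtained from (18).

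## 7. Conclusions

Equation (6) represents the Ps yield from an amorphous target exactly within the eikonal model. Equation (18) evaluates it with logarithmic accuracy for any ratio of thickness to coherence length, separately for the two spin states. It contains the formula of Gevorkyan and Grigoryan as a limit and extends the range of thickness from $L\lesssim l_c$ to $L\ll l_f$.

The useful thickness of a target is set by the separation of the leptons in multiple scattering. At accelerator energies it is of order $(\gamma^2/nZ^2\alpha^4)^{1/3}$. The saturated yield (27) therefore grows as $(nZ^2E)^{2/3}$ up to logarithms, and the beam contains $2P$ and $2S$ atoms in the leading-logarithmic ratio $5:11$. At higher energies saturation is preceded by the logarithmic growth (31), whose ortho and para slopes are proportional to the two functions of the LPM effect.

## References

References [1–4] are cited through their description in later work [5–7]; I have not consulted the originals.

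1. L. L. Nemenov, Yad. Fiz. 34, 1308 (1981).
2. V. L. Lyuboshitz and M. I. Podgoretskii, Zh. Eksp. Teor. Fiz. 81, 1556 (1981).
3. B. G. Zakharov, Yad. Fiz. 46, 148 (1987).
4. L. L. Nemenov, Yad. Fiz. 51, 444 (1990).
5. A. Tarasov and O. Voskresenskaya, hep-ph/0301066; O. Voskresenskaya, J. Phys. B 36, 3293 (2003).
6. S. R. Gevorkyan, E. A. Kuraev, A. Schiller, V. G. Serbo and A. V. Tarasov, Phys. Rev. A 58, 4556 (1998), hep-ph/9804264.
7. S. R. Gevorkyan and S. S. Grigoryan, hep-ph/0104265.
8. J. Hüfner, B. Kopeliovich and J. Nemchik, nucl-th/9605007.
9. B. Z. Kopeliovich, J. Nemchik, A. Schäfer and A. V. Tarasov, hep-ph/0107227.
10. A. B. Migdal, Phys. Rev. 103, 1811 (1956).
11. B. G. Zakharov, hep-ph/9612431 and hep-ph/9807540.
12. J. D. Bjorken, J. B. Kogut and D. E. Soper, Phys. Rev. D 3, 1382 (1971).
13. G. Molière, Z. Naturforsch. 3a, 78 (1948). For the form with the Coulomb correction $f$, see V. N. Baier and V. M. Katkov, hep-ph/9709214.
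14. R. H. Cameron and W. T. Martin, Bull. Amer. Math. Soc. 51, 73 (1945).
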